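\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\w}{\wedge}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
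\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Ae}{\mathrm A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A counterexample to the Fu--Xiao conjecture on the balanced cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Xiao conjectured that on a compact balanced manifold the closure of the
balanced cone is dual to the pseudo-effective cone. We show that this is false
in every complex dimension $n\ge 8$. We also construct a compact balanced
manifold which carries no nonzero closed positive $(1,1)$-current, together with
a holomorphic line bundle whose degree is positive for every balanced metric.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem in complex geometry is to decide from intersection numbers
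whether a cohomology class contains a positive current. On a projective manifold,
Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP} proved that a line bundle
is pseudo-effective exactly when its degree on every movable curve is nonnegative.
A general compact complex manifold may contain no curves, and the role of the
movable curves is then played by Hermitian metrics.

\begin{definition}
Let $X$ be a compact connected complex manifold with $\dim_\C X=n$.
\begin{enumerate}
\item A Hermitian metric $\omega$ is \emph{Gauduchon} if
$\p\bp\omega^{n-1}=0$, and \emph{balanced} if $d\omega^{n-1}=0$. The manifold is
balanced if it has a balanced metric.
\item The \emph{pseudo-effective cone} $\cE\subset H^{1,1}_{\BC}(X,\R)$ consists
of the Bott--Chern classes of closed positive $(1,1)$-currents. Its dual
$\cE^\vee\subset H^{n-1,n-1}_{\BC}(X,\R)$ consists of the classes whose
intersection with each element of $\cE$ is nonnegative.
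\item The \emph{balanced cone} $\cB\subset H^{n-1,n-1}_{\BC}(X,\R)$ consists of
the classes $[\omega^{n-1}]$ with $\omega$ balanced.
\end{enumerate}
\end{definition}

\noindent By a Hahn--Banach argument of Lamari \cite{La}, a class is
pseudo-effective if and only if its degree is nonnegative for every Gauduchon
metric. Toma \cite{To} observed that movable classes on projective manifolds are
related to the much more special balanced metrics. Extending this observation,
Fu and Xiao proposed the following statement in \cite[Appendix]{FX}.

\begin{conjecture}[Fu--Xiao]\label{conj}
On every compact balanced manifold, $\cE^\vee=\overline{\cB}$.
\end{conjecture}

\noindent The inclusion $\overline\cB\subset\cE^\vee$ is clear. The difficulty in
the other inclusion is that the Hahn--Banach theorem describes $\overline\cB$ by
means of positive currents which are only $\p\bp$-closed \cite[Section~3]{FX},
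and one has to replace them by closed ones. On K\"ahler manifolds, Fu and Xiao
deduced the conjecture from the duality between $\cE$ and the movable cone. That
duality was established by Witt Nystr\"om \cite{WN} for projective manifolds, and
it follows for all compact K\"ahler manifolds from the recent work of Tosatti
\cite{Tos}. Chiose, R\u{a}sdeaconu and \c{S}uvaina \cite{CRS} treated Moishezon
manifolds. They also found twistor spaces on which the balanced cone cannot be
identified with the cone of all Gauduchon classes in Aeppli cohomology. That is
a different statement from Conjecture \ref{conj}, which involves only classes of
closed forms. See \cite{Po1,Po2,RZ} for further discussion of these cones.

Our main result is that the conjecture fails.

\begin{theorem}\label{A}
There is a compact balanced manifold $X$ with $\dim_\C X=8$ such that
\begin{enumerate}
\item every closed positive $(1,1)$-current on $X$ is zero;
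\item $X$ carries a nonzero smooth semipositive $(1,1)$-form $T$ with
$\p\bp T=0$.
\end{enumerate}
In particular, $\cE^\vee$ is the whole space $H^{7,7}_{\BC}(X,\R)$, whereas
$\overline\cB$ lies in a closed half-space.
\end{theorem}

\noindent Taking products, one obtains

\begin{corollary}\label{C}
Conjecture \ref{conj} is false in every dimension $n\geq 8$.
\end{corollary}

The form $T$ in Theorem \ref{A} is not closed. One might therefore hope that the
duality survives if $(n-1,n-1)$-classes are compared only through their degrees
on closed $(1,1)$-forms, or only through their degrees on line bundles, as in the
projective case. The next result rules out these weaker versions as well.

\begin{theorem}\label{B}
There are a compact balanced manifold $X$ with $\dim_\C X=20$ and a holomorphic
line bundle $L$ on $X$ such that
\begin{enumerate}
\item every closed positive $(1,1)$-current on $X$ is zero;
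\item $\int_X c_1^{\BC}(L)\w\omega^{19}>0$ for every balanced metric $\omega$.
\end{enumerate}
\end{theorem}

\noindent Combining Theorem \ref{B} with the results of Lamari \cite{La} and Yang
\cite{Ya}, we see that Gauduchon metrics detect positivity which no balanced
metric detects.

\begin{corollary}\label{D}
Let $X$ and $L$ be as in Theorem \ref{B}.
\begin{enumerate}
\item Every real Aeppli class of bidegree $(19,19)$ is the class of a Gauduchon
metric, but the zero class is not the class of a balanced metric.
\item There are Hermitian metrics $h$ on $L^{-1}$ and $\omega$ on $X$ such that
the curvature of $h$ has positive $\omega$-trace everywhere. No such $\omega$ is
conformal to a balanced metric.
\end{enumerate}
\end{corollary}

Both manifolds are quotients of solvable Lie groups. Their local model is a
modification of the geometry of Inoue surfaces \cite{In,Tr}. On the domain
$\{\rho>0\}\subset\C^2$, where $\rho=w+\bar w$, the form
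$T=\rho\, i\,dz\w d\bar z$ is $\p\bp$-closed. It is accompanied by the
semipositive form $-i\p\bp\log\rho$, which is exact on an Inoue surface and
therefore forbids balanced metrics. We add a variable $u$ and take instead
\begin{equation}\label{rho}
\rho=w+\bar w+z\bar u+u\bar z .
\end{equation}
The form $T$ is still $\p\bp$-closed, but $-i\p\bp\log\rho$ is now indefinite.
Compact quotients are obtained from the units of a cubic field.

\begin{remark}
Chen--Zheng \cite{CZ} and Conti--Marigliano \cite{CM} recently proved the
Fino--Vezzoni conjecture: a compact balanced manifold with a \emph{positive
definite} $\p\bp$-closed $(1,1)$-form is K\"ahler. By Theorem \ref{A}, if the
form is only semipositive, there need not be any nonzero closed positive
$(1,1)$-current.
\end{remark}

\begin{remark}
We do not decide Conjecture \ref{conj} in dimensions $3\le n\le7$. Our manifolds
do not satisfy the $\p\bp$-lemma (Remark \ref{ddbar}), so they do not bear on
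Popovici's conjectures for $\p\bp$-manifolds in \cite{Po2}.
\end{remark}

\section{Positive cones on compact complex manifolds}

In this section, $X$ is a compact connected complex manifold of dimension $n$.
Recall that
\[
H^{p,q}_{\BC}(X)=\frac{\ker d\cap\Omega^{p,q}}{\p\bp\,\Omega^{p-1,q-1}},
\qquad
H^{p,q}_{\Ae}(X)=\frac{\ker\p\bp\cap\Omega^{p,q}}
{\p\Omega^{p-1,q}+\bp\Omega^{p,q-1}} .
\]
These spaces are finite dimensional, and integration gives a perfect pairing
between $H^{1,1}_{\BC}(X,\R)$ and $H^{n-1,n-1}_{\Ae}(X,\R)$. Let
$\cG\subset H^{n-1,n-1}_{\Ae}(X,\R)$ be the set of classes $[\omega^{n-1}]$ of
Gauduchon metrics. It is nonempty by \cite{Ga}. It is an open convex cone, because
every positive definite $(n-1,n-1)$-form is the $(n-1)$-st power of a Hermitian
metric \cite{Mi}.

We shall use the following result, which is contained in \cite[Section~4]{Ya}.
The equivalence of (1) and (2) goes back to \cite[Lemma~3.3]{La}.

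\begin{proposition}[Lamari, Yang]\label{LY}
For $\alpha\in H^{1,1}_{\BC}(X,\R)$, these conditions are equivalent:
\begin{enumerate}
\item $-\alpha\notin\cE$;
\item $\int_X\alpha\w\omega^{n-1}>0$ for some Gauduchon metric $\omega$;
\item some smooth representative of $\alpha$ has everywhere positive trace with
respect to some Hermitian metric.
\end{enumerate}
\end{proposition}

The next proposition reduces the statements on cones to statements on currents.
Part (1) is known; compare \cite[Section~5]{Po1}.

\begin{proposition}\label{cones}
Suppose that every closed positive $(1,1)$-current on $X$ is zero.
\begin{enumerate}
\item We have $\cE^\vee=H^{n-1,n-1}_{\BC}(X,\R)$ and
$\cG=H^{n-1,n-1}_{\Ae}(X,\R)$.
\item Suppose in addition that $X$ is balanced and carries a nonzero semipositive
$(1,1)$-form $T$ with $\p\bp T=0$. Then, for every $k\ge0$, the balanced cone of
$X\times\mathbb P^k$ lies in a closed half-space which does not contain
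$\cE^\vee$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first equality holds because $\cE=\{0\}$. If the open convex cone $\cG$
were not the whole space, there would be a nonzero class
$\alpha\in H^{1,1}_{\BC}(X,\R)$ which is nonpositive on $\cG$. By Proposition
\ref{LY}, $-\alpha\in\cE=\{0\}$, a contradiction.

(2) Let $\omega$ be a balanced metric on $X$ and let $\omega_0$ be the
Fubini--Study form. The product metric on $Y=X\times\mathbb P^k$ is balanced. Let
$\pi:Y\to X$ be the projection. Since $\p\bp T=0$, the formula
\[
\ell([\Psi])=\int_Y\pi^*T\w\Psi
\]
defines a linear functional on $H^{n+k-1,n+k-1}_{\BC}(Y,\R)$. It is positive on
the balanced cone of $Y$. The closed form
$\Psi_0=-\pi^*\omega^{n-1}\w\omega_0^k$ satisfies $\ell([\Psi_0])<0$. If $R$ is a
closed positive $(1,1)$-current on $Y$, then $\pi_*(R\w\omega_0^k)$ is a closed
positive $(1,1)$-current on $X$, hence zero. Thus $\langle R,\Psi_0\rangle=0$,
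and $[\Psi_0]\in\cE^\vee$.
\end{proof}

\section{Solvmanifolds attached to a cubic field}

In this section, we construct the two manifolds. We use the convention
$d\alpha(x,y)=-\alpha([x,y])$ for left-invariant $1$-forms. A form on a quotient
$\Gamma\backslash G$ is called \emph{invariant} if it comes from a left-invariant
form on $G$.

\subsection*{The lattice}
Let $\fn$ be a nilpotent Lie algebra over $\Q$ with a $\Z$-grading. Choose a basis
$e_1,\dots,e_m$ in which $e_j$ is homogeneous of weight $k_j\in\Z$. We give the
dual basis element $e^j$ the same weight $k_j$, and we write $d_0$ for the
differential of $\Lambda^\bullet\fn^*$.

Let $\eps>1$ be the real root of $x^3-x-1$, let $\eps'$ be one of the non-real
roots, and put $K=\Q(\eps)$. Then $\eps$ is a unit of $\Z[\eps]$,
$K\otimes_\Q\R=\R\oplus\C$, and $\eps|\eps'|^2=1$. Fix $c\in\C$ with
$\exp(c\log\eps)=\eps'$, so that
\begin{equation}\label{rec}
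\re c=-\tfrac12 .
\end{equation}
Consider the real solvable Lie algebra
\[
\fg=\R A\ltimes(\fn_\R\oplus\fn_\C),\qquad
[A,x]=\begin{cases}-k_j\,x,& x\in\R e_j\subset\fn_\R,\\
-k_jc\,x,& x\in\C e_j\subset\fn_\C,\end{cases}
\]
and let $G$ be the corresponding simply connected Lie group. The following lemma
uses restriction of scalars in the same way as the classical constructions of
Anosov automorphisms of nilmanifolds \cite{Sm,Lau}. For $m=1$ and $k_1=1$ it gives
an Inoue surface \cite{In}.

\begin{lemma}\label{lattice}
The group $G$ has a discrete cocompact subgroup $\Gamma$.
\end{lemma}

\begin{proof}
The group $\Lambda=\bigoplus_j\Z[\eps]e_j\subset\fn\otimes_\Q K$ is a lattice in
the vector space $\fn_\R\oplus\fn_\C$, and the bracket has rational structure
constants in a $\Z$-basis of $\Lambda$. Let $N$ be the simply connected nilpotent
group with Lie algebra $\fn_\R\oplus\fn_\C$. The Baker--Campbell--Hausdorff series
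is finite and has rational coefficients. Hence $\Gamma_N=\exp(q\Lambda)$ is a
discrete subgroup of $N$ if the positive integer $q$ is sufficiently divisible.
It lies in no proper connected Lie subgroup, so it is cocompact
\cite[Theorem~2.1]{Ra}. The automorphism $\delta=\exp(-(\log\eps)\ad A)$ acts on
$Ke_j$ as multiplication by the unit $\eps^{k_j}$. It therefore preserves
$q\Lambda$. We let $\Gamma$ be generated by $\Gamma_N$ and
$\exp(-(\log\eps)A)$.
\end{proof}

Let $a$ be the coordinate on $\fg$ along $A$. We regard the $e^j$ as the real
coordinates on $\fn_\R$, and denote by $\zeta^j$ the corresponding complex
coordinates on $\fn_\C$. For $\Phi\in\Lambda^\bullet\fn_\R^*$, let $\Phi^\sharp$
be the complex form obtained from $\Phi$ by substituting $\zeta^j$ for $e^j$. On
the compact manifold $\Gamma\backslash G$ we then have
\begin{equation}\label{gen}
da=0,\qquad de^j=k_j\,a\w e^j+d_0e^j,\qquad
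d\zeta^j=k_jc\,a\w\zeta^j+(d_0e^j)^\sharp .
\end{equation}
In particular,
\begin{equation}\label{wt0}
d\Phi=d_0\Phi\quad\text{and}\quad d(\Phi^\sharp)=(d_0\Phi)^\sharp
\qquad\text{if $\Phi$ has weight }0 .
\end{equation}

\subsection*{The two Lie algebras}
In the table below, $t$ is real and the other six generators are complex. The
basis $\{e^j\}$ consists of $t$ and of the real and imaginary parts of the complex
generators.
\begin{equation}\label{table}
\begin{array}{c|c|l}
\text{generator}&\text{weight}&\quad d_0\\ \hline
\phi&1&\quad 0\\
\chi&-3&\quad 0\\
t&-2&\quad i(\phi\w\bar\chi+\chi\w\bar\phi)\\ \hline
\nu&-2&\quad \chi\w\phi\\
\lambda&-1&\quad i\,t\w\phi+\bar\phi\w\nu\\
\xi&-1&\quad 0\\
s&0&\quad \phi\w\xi+\tfrac12(\phi\w\bar\lambda+\lambda\w\bar\phi)
\end{array}
\end{equation}
The form $d_0t$ is real, $d_0$ preserves weights, and the differential of each
generator involves only earlier ones. The identity $d_0^2=0$ is obvious except on
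$\lambda$ and $s$. There it follows from
\begin{gather}
d_0^2\lambda=-\chi\w\bar\phi\w\phi-\bar\phi\w\chi\w\phi=0,\notag\\
d_0(\phi\w\bar\lambda+\lambda\w\bar\phi)
=-i\,t\w\phi\w\bar\phi+i\,t\w\phi\w\bar\phi=0.\label{gclosed}
\end{gather}
Thus the first three rows of \eqref{table} define a graded nilpotent Lie algebra
over $\Q$ with $m=5$, and the whole table defines one with $m=13$. Let $X_1$ and
$X_2$ be the corresponding manifolds $\Gamma\backslash G$. Their real dimensions
$1+3m$ are $16$ and $40$. In what follows, all formulas involving
$\nu,\lambda,\xi,\mu,s$ refer to $X_2$ only.

\subsection*{The complex structures}
Put
\[
\psi=a+it,\qquad \mu=\xi-\bar\lambda+\tfrac12\bar\phi,\qquad
\theta^j=\begin{cases}\bar\zeta^j,& e^j\in\{\re\xi,\im\xi\},\\
\zeta^j,&\text{otherwise.}\end{cases}
\]
We define invariant almost complex structures $J$ by declaring the following forms
to be of type $(1,0)$:
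\begin{align*}
X_1:&\quad \psi,\ \phi,\ \chi,\ \theta^1,\dots,\theta^5;\\
X_2:&\quad \psi,\ \phi,\ \chi,\ \nu,\ \lambda,\ \mu,\ s,\
\theta^1,\dots,\theta^{13}.
\end{align*}
Since $\psi\w\bar\psi=-2i\,a\w t$, equations \eqref{gen} and \eqref{table} give
\begin{equation}\label{str}
\begin{aligned}
d\psi&=\psi\w\bar\psi-\phi\w\bar\chi-\chi\w\bar\phi,\\
d\phi&=a\w\phi,\\
d\chi&=-3a\w\chi,\\
d\nu&=-2a\w\nu+\chi\w\phi,\\
d\lambda&=-a\w\lambda+i\,t\w\phi+\bar\phi\w\nu,\\
d\mu&=-a\w\mu+\psi\w\bar\phi-\phi\w\bar\nu,\\
ds&=\phi\w\mu+\tfrac32\,\phi\w\bar\lambda+\tfrac12\,\lambda\w\bar\phi
-\tfrac12\,\phi\w\bar\phi .
\end{aligned}
\end{equation}
None of these forms has a $(0,2)$-component. In \eqref{table} we have $d_0\xi=0$,
and $\xi$ occurs in the last column only through the product $\phi\w\xi$. By
\eqref{gen}, it follows that $d\theta^j$ has no $(0,2)$-component either, and that
\begin{equation}\label{theta}
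\bp\theta^j\in\operatorname{span}_\C\{\theta^j\w\bar\psi,\
\theta^p\w\bar\theta^r\ (p\ne r)\}.
\end{equation}
Hence $J$ is integrable, and $X_1$, $X_2$ are compact complex manifolds of
dimensions $8$ and $20$.

\begin{remark}
The first three equations of \eqref{str} are those of the local model in the
introduction. With $\rho$ as in \eqref{rho}, they are satisfied by
$\psi=\p\log\rho$, $\phi=\rho^{1/2}dz$ and $\chi=\rho^{-3/2}du$.
\end{remark}

\begin{proposition}\label{bal}
The manifolds $X_1$ and $X_2$ are balanced.
\end{proposition}

\begin{proof}
Let $\omega$ be the invariant Hermitian metric for which the coframe
\[
\psi,\quad \phi,\quad \chi-\tfrac12\phi,\quad \nu,\quad
\lambda-\tfrac14\phi,\quad \mu,\quad s,\quad \theta^1,\dots,\theta^m
\]
is unitary. Write $\langle\cdot,\cdot\rangle$ for the induced inner product on
$(1,0)$-forms, and $\tr(\alpha\w\bar\alpha')=\langle\alpha,\alpha'\rangle$. Then
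\[
\langle\phi,\chi\rangle=\tfrac12,\qquad \langle\phi,\lambda\rangle=\tfrac14,
\qquad\langle\phi,\nu\rangle=0,
\]
and $\psi$ is orthogonal to $\phi,\chi,\nu,\lambda,\mu,s$ and all $\theta^j$. By
\eqref{str},
\[
\tr\bp\psi=1-\tfrac12-\tfrac12=0,\qquad
\tr\bp s=\tfrac38+\tfrac18-\tfrac12=0 .
\]
The forms $a$ and $t$ are linear combinations of $\psi$ and $\bar\psi$. So, by
\eqref{str} and \eqref{theta}, every term in $\bp\phi$, $\bp\chi$, $\bp\nu$,
$\bp\lambda$, $\bp\mu$ and $\bp\theta^j$ has zero trace. Therefore
$d\alpha\w\omega^{n-1}=0$ for every invariant $1$-form $\alpha$. By Stokes'
formula, $\int\alpha\w d\omega^{n-1}=0$ for all such $\alpha$. As
$d\omega^{n-1}$ is invariant, it vanishes.
\end{proof}

\section{The proofs of Theorem \ref{A} and Theorem \ref{B}}

We first prove the assertion common to both theorems. The reduction to invariant
forms is the averaging method of Belgun \cite{Be} and Fino--Grantcharov \cite{FG}.

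\begin{proposition}\label{nocurrent}
Every closed positive $(1,1)$-current on $X_1$ or on $X_2$ is zero.
\end{proposition}

\begin{proof}
Let $R$ be such a current on $X\in\{X_1,X_2\}$. There is a unique invariant
$2$-form $\beta$ such that
\begin{equation}\label{av}
\int_X\beta\w\Psi=\langle R,\Psi\rangle
\quad\text{for every invariant $(2n-2)$-form }\Psi .
\end{equation}
Testing with invariant forms of pure type, with positive invariant forms, and with
differentials of invariant forms, we see that $\beta$ is a closed semipositive
$(1,1)$-form. If $\beta=0$, then $R$ has zero mass with respect to an invariant
metric, so $R=0$. It thus suffices to show that the kernel $\fk\subset\fg$ of
$\beta$ is all of $\fg$.

Since $\beta$ is closed, $\fk$ is a subalgebra, and
\begin{equation}\label{key}
\beta([A,x],y)+\beta(x,[A,y])=\beta(A,[x,y])\qquad(x,y\in\fg).
\end{equation}
Since $\beta$ is semipositive, $x\in\fk$ as soon as $\beta(x,Jx)=0$. We denote by
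$\fn_k$ the subspace of weight $k$ in $\fn_\R$. From \eqref{table} and the
definition of $J$ we read off the following facts.
\begin{itemize}
\item[(a)] The spaces $\fn_{-3}$, $\fn_{-1}$ and $\C e_j\subset\fn_\C$ are
$J$-invariant. The vector $JA$ is the basis vector dual to $t$, so
$JA\in\fn_{-2}$.
\item[(b)] $[\fn_1,\fn_{-3}]=\fn_{-2}$, because $d_0t$, $d_0\nu$, $d_0\bar\nu$ are
linearly independent.
\item[(c)] $[\fn_1,\fn_{-1}]=\fn_0$, because $d_0s$, $d_0\bar s$ are linearly
independent.
\end{itemize}
For $X_1$, the spaces $\fn_{-1}$ and $\fn_0$ are zero.

\smallskip
\emph{Step 1: $\fn_{-3}$ and $\fn_\C$ lie in $\fk$.} Let $P\subset\fg$ be an
abelian real plane which is invariant under both $J$ and $\ad A$. For $x\in P$ and
$y=Jx$, equation \eqref{key} becomes
\[
\operatorname{trace}(\ad A|_P)\cdot\beta(x,Jx)=0 .
\]
The trace equals $6$ for $P=\fn_{-3}$. For $P=\C e_j$ it equals
$-2k_j\re c=k_j$, by \eqref{rec}. Hence $\fk$ contains $\fn_{-3}$ and all the
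planes $\C e_j$ with $k_j\neq0$. By (c), the latter planes generate $\fn_\C$.

\smallskip
\emph{Step 2: $A\in\fk$.} Take $x\in\fn_1$ and $y\in\fn_{-3}$ in \eqref{key}. The
left side is zero by Step 1. By (b), $\beta(A,\fn_{-2})=0$. In particular
$\beta(A,JA)=0$ by (a), and so $A\in\fk$.

\smallskip
\emph{Step 3: $\fn_\R\subset\fk$.} The right side of \eqref{key} now vanishes
identically. Therefore
\begin{equation}\label{opp}
\beta(\fn_k,\fn_l)=0\qquad\text{whenever }k+l\ne0 .
\end{equation}
As $\fn_{-1}$ is $J$-invariant, \eqref{opp} gives $\fn_{-1}\subset\fk$. Using
\eqref{opp} again, together with Steps 1 and 2 and the equality $\fn_2=0$, we get
$\fn_1\subset\fk$ and $\fn_{-2}\subset\fk$. Finally, $\fn_0\subset\fk$ by (c).
Thus $\fk=\fg$.
\end{proof}

\noindent\emph{The proof of Theorem \ref{A} and Corollary \ref{C}.} Take $X=X_1$.
It is balanced by Proposition \ref{bal}, and (1) is Proposition \ref{nocurrent}.
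Consider the nonzero semipositive form
\[
T=i\,\phi\w\bar\phi .
\]
By \eqref{str}, $dT=2a\w T=(\psi+\bar\psi)\w T$. Hence $\p T=\psi\w T$ and
$\bp T=\bar\psi\w T$, and
\[
\bp\p T=(\bp\psi-\psi\w\bar\psi)\w T
=-(\phi\w\bar\chi+\chi\w\bar\phi)\w T=0 .
\]
This proves (2). The last assertion of the theorem, and Corollary \ref{C}, follow
from Proposition \ref{cones}.\qed

\bigskip
\noindent\emph{The proof of Theorem \ref{B}.} Take $X=X_2$. By Propositions
\ref{bal} and \ref{nocurrent}, only the line bundle remains to be constructed. Let
$T=i\,\phi\w\bar\phi$ as before, and introduce the real forms of weight zero
\[
S=i(s-\bar s),\qquad
\sigma=i(\phi\w\xi-\bar\phi\w\bar\xi),\qquad
\gamma=i(\phi\w\bar\lambda+\lambda\w\bar\phi).
\]
They have rational coefficients in the basis $\{e^j\}$. By \eqref{wt0},
\eqref{table} and \eqref{gclosed}, the forms $\sigma$, $\gamma$, $\sigma^\sharp$,
$\gamma^\sharp$ are closed, and
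\begin{equation}\label{dS}
dS=\sigma+\gamma,\qquad dS^\sharp=\sigma^\sharp+\gamma^\sharp .
\end{equation}
The form $\gamma$ has type $(1,1)$. By the choice of the $\theta^j$, the form
$\sigma^\sharp$ has type $(1,1)$ and $\gamma^\sharp$ has type $(2,0)$.
Substituting $\xi=\mu+\bar\lambda-\frac12\bar\phi$, we find
$\sigma^{1,1}=\gamma-T$. Consequently,
\begin{equation}\label{types}
(dS)^{1,1}=2\gamma-T,\qquad (dS^\sharp)^{1,1}=\sigma^\sharp .
\end{equation}
Define the closed real $(1,1)$-form
\[
F=\gamma-\sigma^\sharp-\overline{\sigma^\sharp}.
\]
Let $\omega$ be any balanced metric on $X$, not necessarily invariant. By
\eqref{types} and Stokes' formula, the forms $2\gamma-T$ and $\sigma^\sharp$ have
zero integral against $\omega^{19}$. Hence
\begin{equation}\label{deg}
\int_XF\w\omega^{19}=\frac12\int_XT\w\omega^{19}>0 .
\end{equation}

We claim that the de Rham class of $F$ is rational. By \eqref{dS}, $F=dS-\tau$,
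where $\tau=\sigma+\sigma^\sharp+\overline{\sigma^\sharp}$. Let $\mathfrak v$ be
the four-dimensional abelian quotient of $\fn$ whose dual is spanned by the real
and imaginary parts of $\phi$ and $\xi$. Let $\Lambda'$ be the image in
$\mathfrak v_\R\oplus\mathfrak v_\C$ of the lattice $q\Lambda$ from Lemma
\ref{lattice}. The projection $\fn\to\mathfrak v$ induces a smooth map from $X$ to
the mapping torus $M$ of the automorphism induced by $\delta$ on the real torus
\[
\mathbb T=(\mathfrak v_\R\oplus\mathfrak v_\C)/\Lambda'.
\]
The form $\tau$ is the pull-back of a closed form $\tau_M$ on $M$. The restriction
of $\tau_M$ to the fibre $\mathbb T$ over the origin has constant coefficients. On
$\Lambda'\subset\mathfrak v\otimes_\Q K$ it equals
$\operatorname{Tr}_{K/\Q}\circ\,\sigma_K$, where $\sigma_K$ is the $K$-bilinear
extension of $\sigma$. So this restriction has rational periods. The eigenvalues
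of $\delta$ on $\mathfrak v_\R\oplus\mathfrak v_\C$ are the conjugates of $\eps$
and $\eps^{-1}$, and none of them is $1$. The Wang sequence
\[
H^1(\mathbb T,\Q)\xrightarrow{\ \delta^*-1\ }H^1(\mathbb T,\Q)
\longrightarrow H^2(M,\Q)\longrightarrow H^2(\mathbb T,\Q)
\]
then shows that the last map is injective. Hence a real class on $M$ whose
restriction to $\mathbb T$ is rational is itself rational. This proves the claim.

Choose a positive integer $r$ such that $[rF]$ is integral. There is a smooth
Hermitian line bundle $L$ with a unitary connection of curvature $-2\pi i\,rF$.
This curvature has type $(1,1)$, so the connection defines a holomorphic structure
on $L$, with $c_1^{\BC}(L)=[rF]$. Assertion (2) now follows from
\eqref{deg}.\qed

\bigskip
\noindent\emph{The proof of Corollary \ref{D}.} The first half of (1) is
Proposition \ref{cones}(1). If $\omega$ were balanced and $\omega^{19}$ had zero
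Aeppli class, then $L$ would have degree zero, contrary to Theorem \ref{B}.

By Theorem \ref{B}, $c_1^{\BC}(L)\neq0$ and $\cE=\{0\}$. Thus $L$ is not
pseudo-effective, and Proposition \ref{LY}, applied to $c_1^{\BC}(L^{-1})$,
provides $h$ and $\omega$. The sign of the trace is unchanged by a conformal
change of $\omega$. If $\omega$ were conformal to a balanced metric, integrating
the trace would show that $L^{-1}$ has positive degree for that metric. This again
contradicts Theorem \ref{B}.\qed

\begin{remark}\label{ddbar}
On both manifolds, $dt=-i\,d\psi$ is a nonzero invariant exact $(1,1)$-form. It is
not $\p\bp$-exact. Indeed, for any invariant $(n-1,n-1)$-form $\Psi$, the form
$\p\bp\Psi$ is invariant, exact and of top degree, so it vanishes. A
$\p\bp$-exact form therefore has zero integral against every such $\Psi$, which is
not the case for $dt$.
\end{remark}

\end{document}
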